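\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dg}{^\circ}

\title{Elementary upper bounds for Borsuk numbers\\ from two points and orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Borsuk number $b(n)$ of $\R^n$ we prove that $b(4)\le6$ and that
\[
 b(n)\le2^{n-2}+4,\qquad
 b(n)\le n+1+2^{n-2}\left(\tfrac9{16}\right)^{\lfloor(n-2)/8\rfloor}
 \qquad\text{for every }n\ge3 .
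\]
In particular $b(5)\le12$, $b(6)\le20$, $b(7)\le36$ and $b(8)\le68$. These
estimates imply all the bounds for $b(n)$ in a recent paper of Tolmachev and
improve them for $n\ge6$. His proofs for $n=4,5$ verify more than $18\,000$
partitions by computer. The proofs given here are short and use no computer.
In each of them a few parts are set aside, and the remaining points are
sorted by their projections onto the orthogonal complement of a plane
through two suitably chosen points of the set.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 52C17;
Secondary 52A20.

\noindent\textbf{Keywords.} Borsuk's problem, diameter graph, contact points,
Lassak's bound.

\section{Introduction}\label{sec:intro}

The Borsuk number $b(n)$ is the smallest $k$ such that every bounded subset
of $\R^n$ with at least two points is a union of $k$ sets of smaller
diameter. By scaling and taking closures, it is enough to consider compact
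sets of diameter one.

\subsection{Background}

Borsuk~\cite{Borsuk} asked whether $b(n)=n+1$. This is true for
$n\le3$~\cite{Eggleston} and false for large $n$~\cite{KahnKalai}; a recent
preprint~\cite{OpenAI} gives a counterexample with $n=9$. In high dimensions
one has Schramm's bound $b(n)\le(\sqrt{3/2}+o(1))^n$~\cite{Schramm};
see~\cite{Glazyrin} for later developments. In low dimensions the record was
held for four decades by Lassak's inequality
$b(n)\le2^{n-1}+1$~\cite{Lassak}.

In 2026 computer-assisted arguments gave first $b(4)\le8$ (Tolmachev and
Voronov~\cite{TV}) and then $b(4)\le7$ (Arman, Bondarenko, Prymak and
Radchenko~\cite{ABPR}). Tolmachev~\cite[Theorems~1--4]{T} then proved
\begin{equation}\label{eq:T-small}
\begin{gathered}
 b(4)\le6,\quad b(5)\le12,\quad b(6)\le31,\quad b(7)\le45,\quad b(8)\le89,\\
 b(10)\le289,\quad b(12)\le1245,\quad b(13)\le2313,\quad b(14)\le4977,
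\end{gathered}
\end{equation}
and, for $n\ge9$ and nonnegative integers $i,j,k$ with $n-1=7i+8j+k$,
\begin{equation}\label{eq:T-large}
 b(n)\le1+88^i\,156^j\,2^k .
\end{equation}
A special case of~\eqref{eq:T-large} is
$b(n)\le1+2^{n-1}(39/64)^{\lfloor(n-1)/8\rfloor}$. His proofs for $n=4$ and
$n=5$ subdivide a four-parameter family of bodies into $11\,819$ and $6976$
boxes and certify a partition for each box. The case $n=6$ needs a further
finite computation, and the remaining cases use three families of spherical
coverings. The bound $b(4)\le6$ was also announced by
Chalmers~\cite{Chalmers}. We know that preprint only from its mention
in~\cite{T} and cannot compare its method with ours.

\subsection{Main results}

\begin{mainthm}[dimension four]\label{thm:four}
$b(4)\le6$.
\end{mainthm}

\begin{mainthm}[low dimensions]\label{thm:low}
For every $n\ge3$ we have $b(n)\le2^{n-2}+4$. In particular, $b(5)\le12$.
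\end{mainthm}

\begin{mainthm}[higher dimensions]\label{thm:high}
For every $n\ge3$ we have
\[
 b(n)\le n+1+2^{n-2}\left(\tfrac9{16}\right)^{\lfloor(n-2)/8\rfloor}.
\]
\end{mainthm}

Together these theorems imply~\eqref{eq:T-small} and~\eqref{eq:T-large};
see Table~\ref{tab:bounds} and Section~\ref{sec:compare}. For $n=4,5$ the
bounds are those of~\cite{T} and only the proofs are new.

\begin{table}[ht]
\centering
\caption{Upper bounds for $b(n)$.}\label{tab:bounds}
\smallskip
\begin{tabular}{@{}rrrc@{\qquad\qquad}rrrc@{}}
\toprule
$n$&In \cite{T}&Here&Theorem&$n$&In \cite{T}&Here&Theorem\\\midrule
4&6&6&\ref{thm:four}&11&625&300&\ref{thm:high}\\
5&12&12&\ref{thm:low}&12&1245&589&\ref{thm:high}\\
6&31&20&\ref{thm:low}&13&2313&1166&\ref{thm:high}\\
7&45&36&\ref{thm:low}&14&4977&2319&\ref{thm:high}\\
8&89&68&\ref{thm:low}&15&7745&4624&\ref{thm:high}\\
9&157&132&\ref{thm:low}&16&13729&9233&\ref{thm:high}\\
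10&289&155&\ref{thm:high}&17&24337&18450&\ref{thm:high}\\\bottomrule
\end{tabular}
\end{table}

\subsection{Methods}

The model for all three proofs is Lassak's argument~\cite{Lassak}. It takes
one point of the set on an enclosing sphere, removes a cap around that
point, and cuts the rest by the $2^{n-1}$ orthants around the axis. We take
two points instead, so that the axis becomes a plane and only $2^{n-2}$
orthants remain.

For Theorems~\ref{thm:low} and~\ref{thm:high} the two points are the ends of
a diameter whose nearer end is as far as possible from the circumcentre. At
the cost of one part, this choice puts the set into a ball with both points
on or outside its boundary. For Theorem~\ref{thm:four} we cannot spare that
part, and we use two contact points of the circumscribed ball. A few pairs
at distance one may then fall into the same quadrant, and we separate them
by rotating the quadrants.

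The use of several contact points comes from~\cite{ABPR} and~\cite{T}, where
three of them define the family that is checked by computer. The covering of
$\R^8$ used for Theorem~\ref{thm:high} modifies the construction from
coordinate vectors and half of the cube in~\cite[Section~5.1]{T}, and taking
products of such coverings is also an idea from~\cite{T}. No result of
either paper is used in the proofs.

\subsection{Structure of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:diameter} prepare four short
statements. Sections~\ref{sec:four}, \ref{sec:low} and~\ref{sec:high} prove
the three theorems and do not depend on each other.
Section~\ref{sec:remarks} adds two remarks.

\section{Notation and common facts}\label{sec:prelim}

We write $B(c,R)$ for the closed ball with centre $c$ and radius $R$. Once
Cartesian coordinates are chosen, a point of $\R^n$ is written as
\[
 x=(s_x,t_x,x'),\qquad s_x,t_x\in\R,\quad x'=(x_3,\dots,x_n)\in\R^{n-2}.
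\]
Two points at distance one form a \emph{unit pair}, and a set is
\emph{independent} if it contains no unit pair. A compact independent subset
of a set of diameter one has diameter less than one.

The \emph{circumscribed ball} of a compact set $X$ is the smallest ball
containing $X$. The points of $X$ on its boundary are the \emph{contact
points}. It is classical that the centre lies in their convex
hull~\cite{DGK}. We need Jung's theorem in the following form.

\begin{lemma}[Jung~\cite{Jung}]\label{lem:jung}
Let $X\subset\R^n$ be compact of diameter one, with circumscribed ball
$B(0,\sqrt r)$. Then there are two contact points at a distance $2a$ with
$a^2\ge\frac{n+1}{2n}\,r$. In particular, $r\le\frac n{2n+2}<\frac12$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $0=\sum_i\lambda_iq_i$ is a convex combination
of at most $n+1$ contact points. If $2a\le1$ is the largest distance between
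them, then
\[
 2r=\sum_{i,j}\lambda_i\lambda_j|q_i-q_j|^2
 \le4a^2\Bigl(1-\sum_i\lambda_i^2\Bigr)\le\frac{4a^2n}{n+1}.\qedhere
\]
\end{proof}

The next lemma lets us count independent sets without estimating their
diameters.

\begin{lemma}[peeling]\label{lem:peel}
Let $X\subset\R^n$ be compact, of diameter at most one, and covered by sets
$F_1,\dots,F_k$, each of which is open or closed. Suppose that
$(X\cap F_j)\setminus(F_1\cup\dots\cup F_{j-1})$ is independent for every
$j$. Then $X$ can be covered by $k$ sets of diameter less than one.
\end{lemma}

\begin{proof}
We use induction on $k$; for $k=0$ the set $X$ is empty. There is an open set
$U\supset X\cap F_1$ such that $X\cap U$ is independent. Indeed, if $F_1$ is
open we take $U=F_1$. If $F_1$ is closed, then $X\cap F_1$ has diameter less
than one and we take a small neighbourhood of it. The compact set
$X\setminus U$ and the sets $F_2,\dots,F_k$ satisfy the hypothesis, so
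$X\setminus U$ is covered by $k-1$ sets of diameter less than one. Enlarge
them slightly to open sets of diameter less than one. The part of $X$ still
uncovered is a compact subset of $X\cap U$, so its diameter is less than one.
\end{proof}

\section{An extremal diameter}\label{sec:diameter}

For $0\le h<1/2$ let
\[
 L_h=\{x\in\R^n:\ |x|^2\le\tfrac14+2ht_x\}.
\]
This is the ball with centre $(0,h,0)$ whose boundary passes through
$p_\pm=(\pm\frac12,0,0)$. Its part with $t_x\le0$ lies in $B(0,\frac12)$.
Therefore
\begin{equation}\label{eq:antipodal}
 \text{every unit pair in }L_h\cap\{t_x\le0\}\text{ has the form }
 \{z,-z\}\text{ with }t_z=0 .
\end{equation}
The other part of $L_h$ is handled by the following inequality.

\begin{lemma}\label{lem:lens}
Let $X$ be a set of diameter one that contains $p_+$ and $p_-$, and let
$0\le h<1/2$. If $x,y\in X\cap L_h$ form a unit pair and $t_x,t_y\ge0$, then
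\[
 \ip{x'}{y'}\le-(1-4h^2)\,t_xt_y .
\]
\end{lemma}

\begin{proof}
Put $A_x=\max\{0,|x|^2-\frac14\}$, so that $0\le A_x\le2ht_x$. We claim that
$|s_x|\le\frac12-A_x$. If $|x|\le\frac12$, this is clear. Otherwise it
follows from $|x|^2+|s_x|+\frac14=\max_\pm|x-p_\pm|^2\le1$. The same holds
for $y$, and hence
\begin{align*}
 1=|x-y|^2&\le\tfrac12+A_x+A_y+2(\tfrac12-A_x)(\tfrac12-A_y)
   -2t_xt_y-2\ip{x'}{y'}\\
 &=1+2\bigl(A_xA_y-t_xt_y-\ip{x'}{y'}\bigr).
\end{align*}
It remains to use $A_xA_y\le4h^2t_xt_y$.
\end{proof}

Every set can be brought into this position by deleting one independent
subset.

\begin{proposition}\label{prop:extremal}
Let $X\subset\R^n$ be compact of diameter one. Then there are Cartesian
coordinates, a number $0\le h<1/2$ and an open set $U$ such that
$p_\pm\in X$, the set $X\cap U$ is independent, and
$X\setminus U\subset L_h$.
\end{proposition}

\begin{proof}
Let $B(c,\sqrt r)$ be the circumscribed ball of $X$. Let $\rho$ be the
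maximum of $\min\{|x-c|,|y-c|\}$ over all unit pairs $x,y\in X$; it is
attained by compactness. Put $U=\{x:|x-c|>\rho\}$. By the definition of
$\rho$, the set $X\cap U$ is independent.

Choose coordinates in which a maximizing pair is $p_\pm$ and
$c=(\kappa,h,0)$ with $h\ge0$. Then
$|p_\pm-c|^2=|c|^2+\frac14\mp\kappa$. Both numbers are at most $r<\frac12$,
so $h\le|c|<\frac12$, and the smaller of them is
$\rho^2=|c|^2+\frac14-|\kappa|$. For $x\in X\setminus U$ the inequality
$|x-c|^2\le\rho^2$ therefore reads
\begin{equation}\label{eq:kappa}
 |x|^2\le\tfrac14+2ht_x+2\kappa s_x-|\kappa| .
\end{equation}
Since $|x-p_\pm|\le1$, we have $|s_x|\le\frac12$. Thus
$2\kappa s_x\le|\kappa|$ and $x\in L_h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}: two contact points}\label{sec:four}

In this section $X\subset\R^4$ is compact of diameter one, and its
circumscribed ball is $B(0,\sqrt r)$. By Lemma~\ref{lem:jung}, $r\le2/5$.
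Given two contact points at distance $2a$, we choose coordinates in which
they are
\[
 q_\pm=(\pm a,h,0,0),\qquad h\ge0,\qquad a^2+h^2=r,
\]
and we denote their midpoint by $m$. Note that
\begin{equation}\label{eq:top}
 X\cap\{t_x\ge h\}\subset B(m,a),
\end{equation}
because $|x-m|^2\le r-2ht_x+h^2$. Two of the six parts will surround $q_+$
and $q_-$. The other four will be quadrants in the plane of $x'$.

\subsection{The choice of the contact points}

\begin{lemma}\label{lem:choice}
Either $X$ can be covered by six sets of diameter less than one, or the
contact points can be chosen so that
\begin{equation}\label{eq:range}
 0.62\,r\le a^2<\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:jung} gives a pair with $a^2\ge5r/8$, so we may assume that
$a=1/2$. By~\eqref{eq:top}, the unit pairs in $X\cap\{t_x\ge h\}$ have the
form $m\pm z$ with $|z|=1/2$ and $t_z=0$. All these points are contact
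points.

Suppose that there are infinitely many such pairs. Then there are
arbitrarily close distinct vectors $z,\tilde z$ of this kind. The distance
between $m+z$ and $m-\tilde z$ is less than one and arbitrarily close to
one. Since $0.62\,r\le0.248$, such a pair satisfies~\eqref{eq:range}.

Suppose that there are only finitely many. A hyperplane through $m$ that
avoids their points cuts $X\cap\{t_x\ge h\}$ into two closed independent
sets. In the coordinates $(s_x,h-t_x,x')$ the circumscribed ball is $L_h$,
and $h^2=r-\frac14<\frac14$. By Lemma~\ref{lem:lens}, every unit pair in
$X\cap\{t_x<h\}$ has $\ip{x'}{y'}<0$. So the four closed quadrants of the
$x'$-plane cut this set into independent sets, and Lemma~\ref{lem:peel}
applies with $k=6$.
\end{proof}

From now on we assume~\eqref{eq:range}. Then $h^2\le0.38\,r\le0.152$, so
$h<0.39$. Put
\[
 \delta=\tfrac12-r\ge\tfrac1{10},\qquad w=\min\{a,\tfrac5{12}\},
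\]
and for $x\in X$ put
\[
 \sigma_x=|s_x|,\qquad \xi_x=|x'|,\qquad d_x=\tfrac12(r-|x|^2)\ge0 .
\]
The inequalities $|x-q_\pm|\le1$ say that
\begin{equation}\label{eq:lens}
 a\sigma_x-ht_x\le\delta+d_x\qquad(x\in X).
\end{equation}

\subsection{The first two parts}

Define the closed sets
\[
 C_\pm=\{x\in X:\ \pm s_x\ge0,\ t_x\ge h\}\ \cup\
       \{x\in X:\ \pm s_x\ge w,\ at_x+h\sigma_x\ge0\}.
\]

\begin{lemma}\label{lem:caps}
The sets $C_+$ and $C_-$ have diameter less than one.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:side}
 \xi_x<\sigma_x\qquad\text{whenever }x\in X\text{ and }\sigma_x\ge w .
\end{equation}
If $w=a$, then $\xi_x^2\le r-a^2=h^2<a^2$. Let $w=5/12$, and suppose that
$\xi_x\ge\sigma_x\ge w$. Then $r\ge2w^2$, so $a\ge1.11\,w$
by~\eqref{eq:range}. From~\eqref{eq:lens} and $ht_x\le t_x^2+h^2/4$ we get
\[
 a\sigma_x\le\delta+2d_x+t_x^2+\tfrac14h^2
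 =\tfrac12-\sigma_x^2-\xi_x^2+\tfrac14h^2 .
\]
Hence $3.11\,w^2\le\frac12+\frac14h^2\le0.538$, whereas
$3.11\,w^2>0.539$. This proves~\eqref{eq:side}.

By symmetry it suffices to show that $|x-y|<1$ for all $x,y\in C_+$. Assume
that $t_x\ge t_y$. If $t_y\ge h$, then $|x-y|\le2a<1$ by~\eqref{eq:top}. So
let $t_y<h$. Then $s_y\ge w$, $t_y\ge-hs_y/a$ and $\xi_y<s_y$. It is enough
to prove that
\[
 \ip xy\ge0\qquad\text{or}\qquad\ip xy>ht_y-as_y=\ip{q_-}y .
\]
Indeed, in the first case $|x-y|^2\le2r<1$, and in the second case
$|x-y|<|q_--y|\le1$, because $|x|\le|q_-|$.

If $t_x<h$, then also $\xi_x<s_x$, and so $\ip xy\ge t_xt_y$. This is either
nonnegative or, when $t_y<0<t_x$, greater than $ht_y$.

If $t_x\ge h$, then
\[
 \ip xy\ge ht_y+(t_x-h)t_y-\xi_x\xi_y
 \ge ht_y-\frac{s_y}a\bigl(ht_x+a\xi_x-h^2\bigr)\ge ht_y-as_y ,
\]
where the last step uses $ht_x+a\xi_x\le\sqrt r\,|x|\le r$. The second
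inequality is strict if $\xi_x>0$, and the third is strict if $\xi_x=0$.
\end{proof}

Remove from $X$ open neighbourhoods of $C_+$ and $C_-$ of diameter less than
one, and let $Y$ be the compact set that remains. Every $x\in Y$ satisfies
$t_x<h$, and also $\sigma_x<w$ or $at_x+h\sigma_x<0$. In the latter case
$r\ge\sigma_x^2+t_x^2>\sigma_x^2r/a^2$. Thus for $x\in Y$
\begin{equation}\label{eq:Y}
 t_x<h,\qquad\sigma_x<a,\qquad\text{and}\qquad
 \sigma_x<w\ \text{ if }t_x\ge0 .
\end{equation}

\subsection{Critical pairs}

Call a unit pair $x,y\in Y$ \emph{critical} if $\ip{x'}{y'}\ge0$. Only for a
critical pair can $x'$ and $y'$ lie in one closed quadrant. We show that
these two vectors are then long and almost perpendicular.

\begin{lemma}\label{lem:critical}
Let $x,y$ be a critical pair. Then $s_xs_y<0$, the vectors $x'$ and $y'$ are
nonzero, and the angle between them exceeds $82.5\dg$. Moreover,
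$\sigma_x+\xi_x\ge23/30$ and $\sigma_y+\xi_y\ge23/30$.
\end{lemma}

\begin{proof}
\emph{Step 1: signs.} Put $g=\ip{x'}{y'}\ge0$. The equation $|x-y|=1$ reads
\begin{equation}\label{eq:unit}
 -s_xs_y-t_xt_y=g+\delta+d_x+d_y .
\end{equation}
Together with~\eqref{eq:lens} for $y$, it gives
$\sigma_x\sigma_y-t_xt_y\ge a\sigma_y-ht_y$, that is,
\[
 (h-t_x)\,t_y\ge(a-\sigma_x)\,\sigma_y .
\]
By~\eqref{eq:Y} we get $t_y\ge0$, and in the same way $t_x\ge0$. Hence
$\sigma_x,\sigma_y<w$, and~\eqref{eq:unit} gives $-s_xs_y\ge\delta$. In
particular $s_xs_y<0$ and $\delta<w^2\le25/144$. It follows that $r>47/144$,
so $a^2>0.2$ and $w=5/12$. Also $\sigma_x\ge\delta/w\ge0.24$.

\emph{Step 2: two constants.} Define $u$ and $\gamma$ by
\[
 w^2-\delta=0.31\,u-0.01=u^2+\gamma .
\]
Since $0.1\le\delta<w^2$, we have $0<u<0.27$. The quadratic function
$\gamma=0.31\,u-0.01-u^2$ satisfies, for all real $u$,
\begin{equation}\label{eq:gamma}
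 \gamma<0.0141,\qquad\gamma\le u/8 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:u}
 aw-\delta\ge0.39\,u .
\end{equation}
Indeed, $a\ge\sqrt{0.62\,r}$, and $w\sqrt{0.62\,r}-\delta-0.39\,u$ is a
concave function of $r$, because $\delta$ and $u$ are affine in $r$. At
$r=47/144$ it exceeds $0.1874-0.1737-0.0126>0$, and at $r=2/5$ it exceeds
$0.2074-0.1-0.1053>0$.

\emph{Step 3: two linear inequalities.} We drop the subscript $x$ and put
\[
 \Delta=w-\sigma\in(0,0.18),\qquad z=u-t .
\]
By~\eqref{eq:lens} and~\eqref{eq:u},
$d+0.39\,t\ge aw-\delta-a\Delta\ge0.39\,u-\Delta/2$. Thus
\begin{equation}\label{eq:first}
 0.39\,z\le d+\Delta/2 .
\end{equation}
Next, $0\le t/h<1$, so~\eqref{eq:lens} for $y$ gives
$tt_y+d_y\ge(t/h)(a\sigma_y-\delta)$. By~\eqref{eq:unit},
\[
 g+\delta+d\le\sigma_y\Bigl(\sigma-\frac{at}h\Bigr)+\frac{\delta t}h .
\]
The left-hand side exceeds $\delta t/h$, so the bracket is positive and we
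may replace $\sigma_y$ by $w$. Using $aw-\delta\ge hu$, we obtain
$g+\delta+d\le w\sigma-tu$, or equivalently
\begin{equation}\label{eq:second}
 g+d+w\Delta\le\gamma+uz .
\end{equation}

\emph{Step 4: conclusion.} Since $u/0.39<0.7$, inequality~\eqref{eq:first}
gives $uz\le d+w\Delta$. So $g\le\gamma$ by~\eqref{eq:second}. Adding
\eqref{eq:first} and~\eqref{eq:second} gives
$(0.39-u)z\le\gamma+\Delta/12$, where $0.39-u>0.12$; hence
$z\le\frac18+\Delta$. Also $z\ge-\gamma/u\ge-\frac18$
by~\eqref{eq:second} and~\eqref{eq:gamma}. Now substitute
$r=\frac12-w^2+u^2+\gamma$, $t=u-z$ and $\sigma=w-\Delta$ into
$\xi^2=r-2d-t^2-\sigma^2$, and bound $d$ by~\eqref{eq:second}:
\begin{align*}
 \xi^2&=\tfrac{11}{72}+\gamma+2(uz-d)-z^2+2w\Delta-\Delta^2\\
 &\ge\tfrac{11}{72}-\gamma-(\tfrac18+\Delta)^2+\tfrac53\Delta-\Delta^2
 \ \ge\ 0.123+\tfrac{17}{12}\Delta-2\Delta^2\ \ge\ (0.35+\Delta)^2 .
\end{align*}
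The last step holds because $3\Delta<\frac{17}{12}-0.7$. Therefore
$\xi\ge0.35$ and $\sigma+\xi\ge w+0.35=23/30$, and the same holds for $y$.
The cosine of the angle between $x'$ and $y'$ is at most
$0.0141/0.35^2<0.12<\cos82.5\dg$.
\end{proof}

\subsection{Rotating the quadrants}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $Q_\theta$ be the closed quadrant of the $x'$-plane formed by the
directions in $[\theta,\theta+90\dg]$. It suffices to find $\theta$ such that
the four compact sets
\[
 \{x\in Y:\ x'\in Q_{\theta+90\dg k}\},\qquad k=0,1,2,3,
\]
are independent. Together with the neighbourhoods of $C_\pm$ they then give
the required six sets.

Suppose that there is no such $\theta$. Then for every $\theta$ one of the
four sets contains a critical pair. Order each critical pair $(x,y)$ so that
$s_x>0>s_y$. Call it \emph{positive} if the shorter rotation from $x'$ to
$y'$ is counterclockwise, and \emph{negative} otherwise. Let $E_+$ and $E_-$
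be the sets of those $\theta\in\R/90\dg\Z$ for which one of the four sets
contains a positive, respectively a negative, pair. The critical pairs form
a compact set, and by Lemma~\ref{lem:critical} their sign is locally
constant. So $E_+$ and $E_-$ are closed, and they cover the circle
$\R/90\dg\Z$.

One of them contains two points that differ by $45\dg$. Otherwise a common
point $\theta$ would leave $\theta+45\dg$ uncovered, so they would be
disjoint; by connectedness one of them would then be the whole circle. After
reflecting the $x'$-plane if necessary, we obtain positive pairs $(x,v)$ and
$(\tilde v,y)$ with
\[
 x',v'\in Q_\alpha,\qquad\tilde v',y'\in Q_\beta,
\]
where $\beta-\alpha$ is an odd multiple of $45\dg$. Interchanging the two
pairs if necessary, we may assume that $\beta-\alpha$ is $45\dg$ or
$135\dg$.

By Lemma~\ref{lem:critical}, the direction of $x'$ lies in
$[\alpha,\alpha+7.5\dg]$ and that of $y'$ lies in
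$[\beta+82.5\dg,\beta+90\dg]$. Their difference lies in $[120\dg,135\dg]$ or
in $[210\dg,225\dg]$, so $\ip{x'}{y'}\le-\frac12\xi_x\xi_y$. Since
$s_x>0>s_y$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:critical}
give
\begin{align*}
 |x-y|^2&\ge(\sigma_x+\sigma_y)^2+\xi_x^2+\xi_y^2+\xi_x\xi_y
 \ge(\sigma_x+\sigma_y)^2+\tfrac34(\xi_x+\xi_y)^2\\
 &\ge\tfrac37(\sigma_x+\xi_x+\sigma_y+\xi_y)^2
 \ge\tfrac37\left(\tfrac{23}{15}\right)^2=\tfrac{529}{525}>1 .
\end{align*}
This is impossible, because $X$ has diameter one.
\end{proof}

\section{Proof of Theorem~\ref{thm:low}: orthants}\label{sec:low}

Lemma~\ref{lem:lens} allows $\ip{x'}{y'}=0$ when $t_x=0$, so a closed
orthant may contain a unit pair. We break all ties in favour of the negative
sign. Then only one orthant is affected, and two extra parts repair it.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $X\subset\R^n$ be compact of diameter one, and apply
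Proposition~\ref{prop:extremal}. For $S\subset\{3,\dots,n\}$ let
\[
 O_S=\{x:\ x_j\ge0\text{ for }j\in S,\ \ x_j\le0\text{ for }
 j\in\{3,\dots,n\}\setminus S\}.
\]
We apply Lemma~\ref{lem:peel} to the open or closed sets
\[
 U,\qquad\{t_x<0\},\qquad O_\varnothing\cap\{t_x=0,\ s_x\ge0\},\qquad
 O_\varnothing\cap\{t_x=0,\ s_x\le0\},
\]
followed by the $2^{n-2}$ sets $O_S$ in order of nondecreasing $|S|$. We
must check that at each step the newly covered points of $X$ form an
independent set.

For $U$ this is part of Proposition~\ref{prop:extremal}, and all later
points lie in $L_h$. For the second set it follows
from~\eqref{eq:antipodal}. A unit pair $\{z,-z\}$ in
$O_\varnothing\cap\{t_x=0\}$ has $z'=0$, so it is $\{p_+,p_-\}$; this pair
lies in neither the third nor the fourth set.

Finally, let $x,y$ be newly covered points of $O_S$. Then $t_x,t_y\ge0$ and
$\ip{x'}{y'}\ge0$. If $S=\varnothing$, then $t_x,t_y>0$. If $j\in S$, then
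$x_j,y_j>0$, because $O_{S\setminus\{j\}}$ came earlier; so
$\ip{x'}{y'}>0$. In both cases $\ip{x'}{y'}>-(1-4h^2)t_xt_y$, and by
Lemma~\ref{lem:lens} the points do not form a unit pair.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}: circular cones and the half-cube}
\label{sec:high}

\subsection{A covering of eight-dimensional space}

Call a set \emph{non-obtuse} if $\ip xy\ge0$ for any two of its points. The
orthants cover $\R^8$ by $256$ such sets, and \cite{T} reduces this number
to $156$.

\begin{lemma}\label{lem:144}
The space $\R^8$ can be covered by $144$ closed non-obtuse sets.
\end{lemma}

\begin{proof}
The $16$ circular cones $\pm x_j\ge(\sum_{l\ne j}x_l^2)^{1/2}$ are
non-obtuse by the Cauchy--Schwarz inequality. Let
\[
 D=\Bigl\{x:\ x_j^2\le\sum_{l\ne j}x_l^2\text{ for all }j,\quad
 x_i+x_j\ge0\text{ for all }i\ne j\Bigr\}.
\]
By an even number of sign changes, all coordinates of a given vector can be
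made nonnegative, except possibly one of least absolute value. So the $128$
images of $D$ under even sign changes cover the complement of the cones. It
remains to show that $D$ is non-obtuse.

Let $x,y\in D$. Let $x_i$ and $y_j$ be their smallest coordinates, and put
$\mu=|x_i|$, $\nu=|y_j|$. Then $x_l\ge\mu$ for $l\ne i$ and $y_l\ge\nu$ for
$l\ne j$. If $i=j$, then $\ip xy\ge7\mu\nu-\mu\nu\ge0$. Let $i\ne j$, and let
$l$ run over the other six indices. By the triangle inequality in $\R^7$,
\[
 x_j\le\Bigl(\mu^2+\sum_lx_l^2\Bigr)^{1/2}
 \le\sqrt7\,\mu+\sum_l(x_l-\mu)\le\sum_lx_l-3\mu ,
\]
and similarly $y_i\le\sum_ly_l-3\nu$. Since
$x_ly_l\ge\nu x_l+\mu y_l-\mu\nu$, we get
\[
 \ip xy\ge\nu\Bigl(\sum_lx_l-3\mu-x_j\Bigr)
 +\mu\Bigl(\sum_ly_l-3\nu-y_i\Bigr)\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

\begin{proof}
Write $n-2=8q+p$ with $0\le p\le7$. Cartesian products of non-obtuse sets
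are non-obtuse. Using Lemma~\ref{lem:144} on $q$ blocks of coordinates and
two half-lines on each of the other $p$ coordinates, we cover $\R^{n-2}$ by
closed non-obtuse sets $D_1,\dots,D_N$, where
$N=144^q2^p=2^{n-2}(9/16)^q$.

Let $X\subset\R^n$ be compact of diameter one, and apply
Proposition~\ref{prop:extremal}. Let $v_1,\dots,v_n$ be the vertices of a
regular simplex centred at $0$ in the hyperplane $t_x=0$. The closed sets
\[
 G_i=\{x:\ t_x\le0,\ \ip x{v_i}\ge\ip x{v_j}\text{ for all }j\}
\]
cover the half-space $t_x\le0$. A nonzero $z\in G_i$ with $t_z=0$ satisfies
$\ip z{v_i}>0$, so $G_i\cap L_h$ is independent by~\eqref{eq:antipodal}. By
Lemma~\ref{lem:lens}, every unit pair in $X\cap L_h\cap\{t_x>0\}$ has
$\ip{x'}{y'}<0$. Thus Lemma~\ref{lem:peel} applies to $U$, the $n$ sets
$G_i$ and the $N$ sets $\{x:x'\in D_j\}$, in this order.
\end{proof}

\subsection{Comparison with the earlier bounds}\label{sec:compare}

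The inequalities~\eqref{eq:T-small} can be read off Table~\ref{tab:bounds}.
To deduce~\eqref{eq:T-large}, put $\lambda=156^{1/8}$. Then
$1.8<\lambda<1.88$ and $\lambda^7<88$, so the right-hand side
of~\eqref{eq:T-large} is at least $1+\lambda^{n-1}$. With $q$ and $p$ as
above,
\[
 144^q2^p\le\lambda^{n-2}(2/\lambda)^7=\tfrac{32}{39}\lambda^{n-1}.
\]
Moreover, $n<\frac7{39}\lambda^{n-1}$ for $n\ge9$: for $n=9$ the right-hand
side is $28$, and it grows by the factor $\lambda$ at each step. Hence
Theorem~\ref{thm:high} gives $b(n)<1+\lambda^{n-1}$ for all $n\ge9$.

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[uniform bounds]
As in~\cite{T}, the diameters of the parts can be bounded by a constant less
than one that depends only on $n$. Indeed, the compact sets of diameter at
most one that contain the origin form a compact space in the Hausdorff
metric. A covering of one of them by $k$ open sets of diameter less than one
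also covers all nearby sets, so finitely many such coverings serve for all.
Unlike~\cite{T}, we do not obtain an explicit constant.
\end{remark}

\begin{remark}[finite sets]
Dimension four needs a separate argument only because $\kappa$ may vanish in
the proof of Proposition~\ref{prop:extremal}. If $\kappa\ne0$,
then~\eqref{eq:kappa} shows that $(X\setminus U)\cap\{t_x\le0\}$ has at most
one point outside the open ball $|x|<\frac12$. This set is then independent,
and $2^{n-2}+2$ parts suffice. For finite $X$ we can ensure $\kappa\ne0$ by
replacing $c$ with a nearby generic point. We do not know whether
$b(n)\le2^{n-2}+2$ holds for all $n\ge5$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ABPR} A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko, Borsuk
number in four dimensions is at most seven, arXiv:2610.39078 (2026).

\bibitem{Borsuk} K.~Borsuk, Drei S\"atze \"uber die $n$-dimensionale
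euklidische Sph\"are, \emph{Fund. Math.} \textbf{20} (1933), 177--190.

\bibitem{Chalmers} L.~R.~Chalmers, The four-dimensional Borsuk number is
five or six, preprint (2026),
\url{https://www.preprints.org/manuscript/202611.0339}.

\bibitem{DGK} L.~Danzer, B.~Gr\"unbaum and V.~Klee, Helly's theorem and its
relatives, in \emph{Convexity}, Proc. Sympos. Pure Math.~7, Amer. Math.
Soc., 1963, 101--180.

\bibitem{Eggleston} H.~G.~Eggleston, Covering a three-dimensional set with
sets of smaller diameter, \emph{J. London Math. Soc.} \textbf{30} (1955),
11--24.

\bibitem{Glazyrin} A.~Glazyrin, Lower bounds for Borsuk numbers from complex
and quaternionic projective caps, arXiv:2612.36563 (2026).

\bibitem{Jung} H.~W.~E.~Jung, \"Uber die kleinste Kugel, die eine
r\"aumliche Figur einschlie\ss t, \emph{J. Reine Angew. Math.} \textbf{123}
(1901), 241--257.

\bibitem{KahnKalai} J.~Kahn and G.~Kalai, A counterexample to Borsuk's
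conjecture, \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{29} (1993), 60--62.

\bibitem{Lassak} M.~Lassak, An estimate concerning Borsuk partition problem,
\emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} \textbf{30} (1982),
449--451.

\bibitem{OpenAI} OpenAI, A nine-dimensional counterexample to Borsuk's
covering assertion, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Schramm} O.~Schramm, Illuminating sets of constant width,
\emph{Mathematika} \textbf{35} (1988), 180--189.

\bibitem{T} A.~Tolmachev, Novel upper bounds for Borsuk numbers from contact
points and spherical partitions, arXiv:2611.16775 (2026).

\bibitem{TV} A.~Tolmachev and V.~Voronov, Reducing the upper bound for the
Borsuk number in $\R^4$ to $8$, arXiv:2605.19068 (2026).

\end{thebibliography}
\end{document}
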